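\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\def\C{\mathbb{C}}
\def\PP{\mathbf{P}}
\def\OO{\mathcal{O}}
\def\A{\mathcal{A}}
\def\B{\mathcal{B}}
\def\D{\mathcal{D}}
\def\E{\mathcal{E}}
\def\G{\mathcal{G}}
\def\cL{\mathcal{L}}
\def\N{\mathcal{N}}
\def\cR{\mathcal{R}}
\def\SS{\mathfrak{S}}
\def\HH{\mathsf{H}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\gon}{gon}
\DeclareMathOperator{\ch}{ch}
\def\sgn{\mathrm{sgn}}

\title{A Bott theorem for symmetric products of curves, and difference varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove an analogue in every genus of Bott's theorem on projective space. It expresses the twisted cohomology of all Schur functors of the normal bundle of $W_c$ in a Jacobian in terms of syzygies of the curve. The singular weights yield a cohomological description of every difference variety $C_a-C_b$ on every curve, extending the theorem of Farkas, Musta\c{t}\u{a} and Popa from divisors to arbitrary codimension. The Prym--Green Conjecture in even genus $g$ is the acyclicity of the twisted normal bundle of $W_{g/2}$. We do not prove that conjecture, but we prove the same assertion for the middle exterior power of this bundle.
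\end{abstract}

\maketitle

\section{Introduction}

For a smooth complex projective curve $C$ of genus $g$ and integers $a,b\geq 0$, the \emph{difference variety}
$$C_a-C_b\subset \Pic^{a-b}(C)$$
consists of the classes $\OO_C(D-E)$, where $D$ and $E$ are effective of degrees $a$ and $b$. These varieties govern the secant planes of non-special curves, and through them the Green--Lazarsfeld Secant Conjecture. If $a+b=g-1$, then by a theorem of Farkas, Musta\c{t}\u{a} and Popa \cite{FMP},
\begin{equation}\label{fmp}
C_a-C_b=\Bigl\{\xi\in\Pic^{a-b}(C): H^0\Bigl(C,\bigwedge^bQ_C\otimes\xi\Bigr)\neq 0\Bigr\},
\end{equation}
where $Q_C$ is the dual of the kernel of $H^0(K_C)\otimes\OO_C\to K_C$. This identity is one of the tools in the work of Farkas and Kemeny \cite{FK1} on the Secant and the Prym--Green Conjectures. In higher codimension they approximate a difference variety by intersecting translates of the divisors (\ref{fmp}), and they show that residual components can then appear \cite[\S 2.2]{FK1}.

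\vskip 3pt

The bundle $Q_C$ is the normal bundle of $C$ in its Jacobian $J$. Our first result says that (\ref{fmp}) holds in codimension $c$, with no residual components, once $C$ is replaced by its symmetric product $C_c$. The \emph{normal complex} of $C_c$ is the differential of the Abel--Jacobi map,
$$\N:=\bigl[T_{C_c}\longrightarrow H^1(C,\OO_C)\otimes\OO_{C_c}\bigr],$$
placed in degrees $-1$ and $0$. If $c<\gon(C)$, then $C_c\cong W_c\subset J$ and $\N$ is quasi-isomorphic to the normal bundle $N$ of $W_c$. For a line bundle $\xi$ on $C$, let $\xi^{(c)}$ be the descent of $\xi^{\boxtimes c}$ to $C_c$. Cohomology of a complex always means hypercohomology.

\begin{thm}\label{diff}
Let $C$ be any smooth curve of genus $g$, and let $a,b\geq 0$ satisfy $c:=g-a-b\geq 1$. For every $\xi\in\Pic^{a-b}(C)$,
$$H^*\Bigl(C_c,\bigwedge^b\N\otimes\xi^{(c)}\Bigr)\neq 0\ \Longleftrightarrow\ \xi\in C_a-C_b.$$
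\end{thm}

For $c=1$ this is (\ref{fmp}). The other known case is $b=0$, which is the theta-duality between $W_c$ and $W_{g-c}$, see \cite{PP}. The determinantal structure that (\ref{fmp}) puts on a difference divisor also persists. Write $C^1_c:=\{D\in C_c:h^0(C,D)\geq 2\}$.

\begin{thm}\label{cm}
In the situation of Theorem \ref{diff}, assume that $C^1_c$ is empty or has dimension at most $c-b$. Then the Fourier--Mukai transform of $\bigwedge^b\N$ on $\Pic^{a-b}(C)$ is a single sheaf, placed in degree $c$. This sheaf is Cohen--Macaulay, its support is $C_a-C_b$, and its cycle is the push-forward of $[C_a\times C_b]$ under the difference map.
\end{thm}

On a Brill--Noether general curve, the hypothesis holds for all $a$ and $b$.

\vskip 3pt

The vanishing in Theorem \ref{diff} has the same origin as the vanishing at singular weights in Bott's theorem \cite{Bo}. To state the general result, we fix some notation. For a partition $\lambda$ of $j=|\lambda|$, let $[\lambda]$ be the corresponding irreducible representation of the symmetric group $\SS_j$, so that $[(j)]$ is trivial. We set
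$$\bigwedge\nolimits^{\!\lambda}\N:=\Hom_{\SS_j}\bigl([\lambda]\otimes\sgn,\ \N^{\otimes j}\bigr).$$
This is the Schur complex whose columns have lengths $\lambda_1,\lambda_2,\ldots$. For a line bundle $L$ on $C$, let $\cL_n$ be the pull-back to $C^n$ of the determinant of the tautological bundle $L^{[n]}$ on $C_n$. For a partition $\alpha$ of $n$, we set
$$\HH^i_\alpha(L):=\Hom_{\SS_n}\bigl([\alpha],H^i(C^n,\cL_n)\bigr).$$
These groups generalize Koszul cohomology. If $L$ is non-special and globally generated, then
\begin{equation}\label{koszul}
\HH^0_{(n-1,1)}(L)\cong K_{n-1,1}(C,L)\quad\mbox{and}\quad \HH^1_{(n-1,1)}(L)\cong K_{n-2,2}(C,L).
\end{equation}

\begin{thm}\label{bott}
Let $C$ be any smooth curve, $c\geq 1$, and $\lambda$ a partition. Let $\xi$ be a line bundle such that $H^0(C,\xi(D))=0$ for all $D\in C_{|\lambda|}$. Set $L:=K_C\otimes\xi^{\vee}$ and $n:=h^0(C,L)-c$.
\begin{enumerate}
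\item If $n-|\lambda|=\lambda_s-s$ for some $s\geq 1$, then $H^*\bigl(C_c,\bigwedge^{\lambda}\N\otimes\xi^{(c)}\bigr)=0$.
\item Otherwise, let $p$ be the number of indices $s\geq 1$ with $\lambda_s-s>n-|\lambda|$. Then
$$\alpha:=\bigl(\lambda_1-1,\ldots,\lambda_p-1,\ n-|\lambda|+p,\ \lambda_{p+1},\lambda_{p+2},\ldots\bigr)$$
is a partition of $n$, and for all $q$,
$$H^q\Bigl(C_c,\bigwedge\nolimits^{\!\lambda}\N\otimes\xi^{(c)}\Bigr)\cong\HH_\alpha^{\,q+|\lambda|+p-c}(L).$$
\end{enumerate}
\end{thm}

In genus zero we have $C_c=\PP^c$ and $\N=T_{\PP^c}[1]$, and $\HH^*_\alpha(L)$ is the Schur module $S_\alpha(\C^{c+1})$ in degree zero. Theorem \ref{bott} then becomes Bott's theorem on $\PP^c$, for the twists that it allows. In positive genus, syzygies take the place of the representations of $GL_{c+1}$.

\vskip 3pt

We now turn to paracanonical curves. The Prym--Green Conjecture \cite{CEFS} predicts that $(C,K_C\otimes\eta)$ has a natural resolution when $C$ is general and $\eta$ is torsion of a given order $\ell\geq 2$. It holds in odd genus \cite{FK1}, \cite{FK2}. In even genus and for $\ell=2$, it holds for $g\leq 30$ apart from $g=8,16$ \cite{CEFS}, \cite{PW}, and it fails in these two genera \cite{CFVV}, \cite{Tr}. For large even $g$ it is open even when $\eta\in\Pic^0(C)$ is general. Theorem \ref{bott} places it at one end of a sequence of statements of the same kind.

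\begin{thm}\label{pg}
Let $C$ be a curve of genus $g=2k\geq 6$ and gonality $k+1$. Let $N$ be the normal bundle of $W_k\subset J$, which has rank $k$, and let $\eta\in\Pic^0(C)$.
\begin{enumerate}
\item If $1\leq j<\frac{k}{2}$ and $\eta\notin C_{k-j}-C_{k-j}$, then $\bigwedge^jN\otimes\eta^{(k)}$ has cohomology at most in degrees $k-j$ and $k-j+1$, and these two groups have equal dimension. For $j=1$ they are the Prym--Green groups $K_{k-2,1}(C,K_C\otimes\eta^\vee)$ and $K_{k-3,2}(C,K_C\otimes\eta^\vee)$.
\item If $k=2j$, then $H^*\bigl(W_k,\bigwedge^jN\otimes\eta^{(k)}\bigr)=0$ if and only if $\eta\notin C_j-C_j$. In particular, this vanishing holds for a general curve with a torsion point of any given order $\ell\geq 2$.
\end{enumerate}
\end{thm}

This falls short of the Prym--Green Conjecture. Generic vanishing is proved here only for the middle exterior power, and the case $j=1$ remains open.

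\vskip 3pt

We describe the proof of Theorem \ref{bott} and its antecedents. The use of symmetric products to compute Koszul cohomology goes back to Voisin \cite{V} and Ein--Lazarsfeld \cite{EL}. Comparing the two projections of an incidence divisor is a device of Rathmann \cite{Ra} and Agostini \cite{Ag}. The closest earlier work is that of Truong \cite[\S 2.4]{Tr}. For paracanonical bundles and $c=\frac g2$, he combines this device with Serre duality and with an exact triangle for exterior powers of the conormal bundle. He obtains in essence the case $j=1$ of Theorem \ref{pg}, and shows that the Prym--Green Betti number is unchanged under $\eta\mapsto\eta^\vee$. Proposition \ref{projections} below is an equivariant form of his computation. What we add is the determination of the connecting maps in these triangles. They form the action of an abelian nilradical on a finite-dimensional representation of a general linear group. Kostant's theorem \cite{Ko} then computes their homology, for all Schur functors at once.

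\vskip 3pt

\noindent{\bf Structure of the paper:} Section 2 contains the computations with tautological bundles. Theorem \ref{bott} is proved in Section 3, and Theorems \ref{diff} and \ref{cm} in Section 4. Section 5 treats syzygies and contains the proof of Theorem \ref{pg}.

\section{Generalities on symmetric products}

For a line bundle $B$ on $C$, let $B^{[m]}$ be the vector bundle on $C_m$ with fibres $H^0(B_{|D})$, and write $N_B:=\det B^{[m]}$. We use the standard identifications
$$\Omega^1_{C_m}\cong K_C^{[m]},\qquad \omega_{C_m}\cong N_{K_C},\qquad N_{B\otimes B'}\cong N_B\otimes B'^{(m)},$$
see \cite{ACGH}, \cite{Ag}. The same notation applies to a line bundle $\B$ on $C\times T$, and gives a line bundle $N_\B$ on $C_m\times T$.

\begin{lem}\label{det}
Let $T$ be a smooth variety and $\B$ a line bundle on $C\times T$ with $H^1(C,\B_t)=0$ for all $t\in T$. Let $M$ be the direct image of $\B$ on $T$. Then the $m$-th exterior power of the evaluation map induces an isomorphism $\bigwedge^mM\cong R\,\mathrm{pr}_{T*}N_\B$, natural in $\B$.
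\end{lem}

\begin{proof}
The bundle $N_B$ is the alternating summand of the direct image of $B^{\boxtimes m}$ under $C^m\to C_m$, see \cite{V}, \cite{EL}. If $H^1(B)=0$, the K\"unneth formula shows that $N_B$ has no higher cohomology and that evaluation identifies $\bigwedge^mH^0(B)$ with $H^0(N_B)$. The lemma follows by base change.
\end{proof}

In this section and the next, we fix $c\geq 1$, $j\geq 0$ and a line bundle $L$ such that
\begin{equation}\label{hyp}
H^1(C,L(-D))=0\ \mbox{ for all } D\in C_j.
\end{equation}
The same vanishing then holds for effective divisors of smaller degree. We set $V:=H^0(C,L)$ and $n:=\dim V-c$, and we fix a generator of $\det V$. For $0\leq m\leq j$, let $\B_m$ be the line bundle $L(-x_1-\cdots-x_m)$ on $C\times C^m$. Its direct image $M_m$ is an $\SS_m$-equivariant subbundle of $V\otimes\OO_{C^m}$ of rank $n+c-m$. We define
$$U^i_m:=H^i\Bigl(C^m,\bigwedge^cM_m^\vee\Bigr).$$
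If $\pi:C^m\to C^{m-1}$ forgets the last point, then $M_m\subset\pi^*M_{m-1}$. Pull-back followed by restriction gives maps
$$u:U^i_{m-1}\longrightarrow U^i_m.$$

\subsection{The incidence divisor.} Let $\D\subset C\times C_c$ be the universal divisor, and let $P$ be the derived direct image of $K_C(-\D)$ on $C_c$. The inclusion $K_C(-\D)\subset K_C$, followed by the trace, defines a morphism
$$\tau:P\longrightarrow\OO_{C_c}[-1].$$

\begin{prop}\label{projections}
For $0\leq m\leq j$ there are $\SS_m$-equivariant isomorphisms
$$H^{m-i}\bigl(C_c,P^{\otimes m}\otimes N_L\bigr)^\vee\cong U^i_m\otimes\sgn.$$
Under them, the transpose of the map induced by $1\otimes\cdots\otimes1\otimes\tau$ is $\pm u$.
\end{prop}

\begin{proof}
Let $I\subset C^m\times C_c$ be the sum of the $m$ pull-backs of $\D$, and set
$$\A_m:=\bigl(K_C^{\boxtimes m}\boxtimes N_L\bigr)(-I).$$
By the K\"unneth formula, the derived direct image of $\A_m$ on $C_c$ is $P^{\otimes m}\otimes N_L$, compatibly with the action of $\SS_m$.

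The determinant of $\B_m^{[c]}\to L^{[c]}$ has divisor $I$, so $N_{\B_m}=N_L(-I)$. By Lemma \ref{det}, the derived direct image of $\A_m$ on $C^m$ is $K_C^{\boxtimes m}\otimes\bigwedge^cM_m$. As equivariant sheaves, $\omega_{C^m}=K_C^{\boxtimes m}\otimes\sgn$. Serre duality on $C^m$ now gives the isomorphisms.

In the first description, $1\otimes\cdots\otimes 1\otimes\tau$ is induced by the inclusion
$$\A_m\subset(\pi\times1)^*\A_{m-1}\otimes\mathrm{pr}_m^*K_C,$$
followed by the trace along $\pi$. By the naturality in Lemma \ref{det}, this inclusion pushes forward on $C^m$ to the one induced by $M_m\subset\pi^*M_{m-1}$. The Serre dual of the trace along $\pi$ is the pull-back $\pi^*$, which proves the last assertion.
\end{proof}

\subsection{The maps $u$.} All the spaces $U^i_m$ lie in a single representation of $\SS_n$. For $m\leq n$, we let $\SS_m$ permute the first $m$ factors of $C^n$, and $\SS'_{n-m}$ the remaining ones.

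\begin{prop}\label{invariants}
Let $0\leq m\leq j$. If $m>n$, then $U^i_m=0$. If $m\leq n$, there are $\SS_m$-equivariant isomorphisms
$$U^i_m\cong H^i(C^n,\cL_n)^{\SS'_{n-m}},$$
under which the maps $u$ become the inclusions of these subspaces in one another.
\end{prop}

\begin{proof}
If $m>n$, then $M_m$ has rank less than $c$. Assume $m\leq n$, and let $E_m$ be the pull-back of $L^{[m]}$ to $C^m$. From the exact sequence $0\to M_m\to V\otimes\OO\to E_m\to0$ we get
$$\bigwedge^cM_m^\vee\cong\bigwedge^{n-m}M_m\otimes\det E_m.$$
On $C^n$, the kernel of the surjection $E_n\to E_m$ is the pull-back of $\B_m^{[n-m]}$. Therefore $\cL_n=\det E_n$ is the pull-back of $\det E_m\otimes N_{\B_m}$ from
$$C^m\times C_{n-m}=C^n/\SS'_{n-m}.$$
The top exterior power of the evaluation $M_m\to\B_m^{[n-m]}$ thus gives an equivariant map of sheaves on $C^n$,
$$\epsilon_m:\bigwedge^cM_m^\vee\longrightarrow\cL_n.$$
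By Lemma \ref{det}, it induces an isomorphism of $U^i_m$ onto
$$H^i\bigl(C^m\times C_{n-m},\det E_m\otimes N_{\B_m}\bigr)=H^i(C^n,\cL_n)^{\SS'_{n-m}}.$$

It remains to compare $\epsilon_{m-1}$ and $\epsilon_m$. On a dense open subset of $C^n$, the map $V\otimes\OO\to E_n$ is surjective, with kernel $M_n$ of rank $c$. There $\cL_n=\bigwedge^cM_n^\vee$, and up to a constant sign $\epsilon_m$ is the restriction of $c$-forms from $M_m$ to $M_n$. We normalize these signs to be positive. Then $\epsilon_{m-1}$ is the composition of $\epsilon_m$ with the restriction $\bigwedge^cM_{m-1}^\vee\to\bigwedge^cM_m^\vee$ on a dense open subset, hence everywhere.
\end{proof}

\begin{remark}\label{hook}
Let $L$ be non-special and globally generated, and let $n\geq2$. For $m=0$, Proposition \ref{invariants} shows that $\HH^*_{(n)}(L)=\bigwedge^nV$, in degree zero. For $m=1$ it gives
$$H^i\Bigl(C,\bigwedge^{n-1}M_1\otimes L\Bigr)\cong\HH^i_{(n)}(L)\oplus\HH^i_{(n-1,1)}(L).$$
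Since $M_1$ is the kernel bundle of $L$, this yields (\ref{koszul}), by the description of Koszul cohomology recalled in \cite[\S2]{FK1}.
\end{remark}

\section{The Bott theorem}

We use the following case of Kostant's theorem \cite[Theorem 5.14]{Ko}. Let $F$ be a vector space. We identify $F$ with the abelian subalgebra $\mathfrak n:=\Hom(\C e,F)$ of $\mathfrak{gl}(F\oplus\C e)$. For a partition $\alpha$ with at most $\dim F$ parts, there are isomorphisms of $GL(F)$-modules
\begin{equation}\label{kostant}
H_p\bigl(\mathfrak n,S_\alpha(F\oplus\C e)\bigr)\cong S_{\alpha\langle p\rangle}F,
\end{equation}
where
$$\alpha\langle p\rangle:=(\alpha_1+1,\ldots,\alpha_p+1,\alpha_{p+2},\alpha_{p+3},\ldots).$$
These are also the terms of the equivariant pure resolutions of \cite{EFW}.

\begin{lem}\label{weights}
Fix a partition $\lambda$ and an integer $n$. If $n-|\lambda|=\lambda_s-s$ for some $s\geq1$, there is no pair $(\alpha,p)$ with $|\alpha|=n$ and $\alpha\langle p\rangle=\lambda$. Otherwise there is exactly one, namely the pair described in Theorem \ref{bott}.
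\end{lem}

\begin{proof}
For given $p$, the two equations force
$$\alpha=(\lambda_1-1,\ldots,\lambda_p-1,\ n-|\lambda|+p,\ \lambda_{p+1},\ldots).$$
This is a partition if and only if $\lambda_p-p>n-|\lambda|>\lambda_{p+1}-(p+1)$, the first inequality being omitted for $p=0$. The sequence $\lambda_s-s$ is strictly decreasing and unbounded, so the claim follows.
\end{proof}

\vskip 3pt

\noindent\emph{Proof of Theorem \ref{bott}.} Set $j:=|\lambda|$. By Serre duality, the hypothesis on $\xi$ is (\ref{hyp}). The dual of $\N$ is the evaluation complex
$$\E:=\bigl[H^0(K_C)\otimes\OO\longrightarrow K_C^{[c]}\bigr],$$
placed in degrees $0$ and $1$. Since $\omega_{C_c}\otimes(\xi^{(c)})^\vee=N_L$, Serre duality on $C_c$ gives
\begin{equation}\label{serre}
H^q\Bigl(\bigwedge\nolimits^{\!\lambda}\N\otimes\xi^{(c)}\Bigr)\cong\Hom_{\SS_j}\Bigl([\lambda],\ H^{c-q}\bigl(\E^{\otimes j}\otimes N_L\bigr)^\vee\otimes\sgn\Bigr).
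\end{equation}

\vskip 3pt

\noindent\emph{Step 1: a filtration.} Choose a point $x_0\in C$, and let $Y$ be the direct image on $C_c$ of $K_C(x_0)/K_C(-\D)$. The residue at $x_0$ gives an exact sequence
$$0\longrightarrow K_C^{[c]}\longrightarrow Y\longrightarrow\OO\longrightarrow0.$$
We have $H^0(K_C(x_0))=H^0(K_C)$ and $H^1(K_C(x_0))=0$. Hence $P$ is represented by the complex $[H^0(K_C)\otimes\OO\to Y]$, and $\tau$ is represented by the residue. The inclusion of $\E$ in
$$\widetilde\E:=\bigl[H^0(K_C)\otimes\OO\longrightarrow Y\longrightarrow\OO\bigr]$$
is a quasi-isomorphism. There is an exact sequence of complexes
$$0\longrightarrow\OO[-2]\longrightarrow\widetilde\E\longrightarrow P\longrightarrow0,$$
whose connecting morphism is $\pm\tau$.

We filter $\widetilde\E^{\otimes j}$ by the number $p$ of factors lying in $\OO[-2]$. This filtration is $\SS_j$-equivariant. Because the shift is even, its graded pieces are
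$$\Ind_{\SS_{j-p}\times\SS_p}^{\SS_j}\bigl(P^{\otimes(j-p)}\bigr)[-2p],$$
with $\SS_p$ acting trivially. The connecting morphism from one piece to the next applies $\pm\tau$ to each factor $P$ in turn.

Tensor with $N_L$, take the spectral sequence in hypercohomology, dualize, and twist by $\sgn$. By Proposition \ref{projections}, the first page consists of complexes $\mathcal K^i_\bullet$, one for each $i$, with terms
$$\mathcal K^i_p=\Ind_{\SS_{j-p}\times\SS_p}^{\SS_j}\bigl(U^i_{j-p}\boxtimes\sgn\bigr),\qquad 0\leq p\leq j.$$
The term $\mathcal K^i_p$ contributes to
\begin{equation}\label{abutment}
H^{j+p-i}\bigl(\E^{\otimes j}\otimes N_L\bigr)^\vee\otimes\sgn,
\end{equation}
and the differential on the $r$-th page lowers $p$ by $r$. If $n<0$, all these terms vanish by Proposition \ref{invariants}, and we are in case (1) by Lemma \ref{weights}. From now on we assume $n\geq0$.

\vskip 3pt

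\noindent\emph{Step 2: the first differential.} Fix $i$ and write $H:=H^i(C^n,\cL_n)$. Let $F$ be a vector space of dimension at least $\max(j,n)$. For $0\leq m\leq n$, set
$$\mathbb U_m:=\bigl(H^{\SS'_{n-m}}\otimes F^{\otimes m}\bigr)_{\SS_m},$$
and put $\mathbb U_m:=0$ for $m>n$. An element $f\in F$ acts on $\mathbb U:=\bigoplus_m\mathbb U_m$ by
\begin{equation}\label{mult}
h\otimes f_1\otimes\cdots\otimes f_{m-1}\longmapsto h\otimes f_1\otimes\cdots\otimes f_{m-1}\otimes f.
\end{equation}

Apply the exact functor $(-\otimes F^{\otimes j})_{\SS_j}$ to $\mathcal K^i_\bullet$. It takes $[\lambda]$ to $S_\lambda F$ and, by Proposition \ref{invariants}, it takes $\mathcal K^i_p$ to $\mathbb U_{j-p}\otimes\bigwedge^pF$. The summands of $\mathcal K^i_p$ are indexed by the subsets of size $p$ of $\{1,\ldots,j\}$. The components of the differential are indexed by such a subset together with one of its elements, and $\SS_j$ permutes these pairs transitively. So the differential is determined by a single component, which by Proposition \ref{projections} is $\pm u$. By Proposition \ref{invariants} again, the resulting map
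$$\mathbb U_{j-p}\otimes\bigwedge^pF\longrightarrow\mathbb U_{j-p+1}\otimes\bigwedge^{p-1}F$$
is, up to sign, the Koszul differential of the action (\ref{mult}).

\vskip 3pt

\noindent\emph{Step 3: the Lie algebra action.} Sending $h\otimes f_1\otimes\cdots\otimes f_m$ to $h\otimes f_1\otimes\cdots\otimes f_m\otimes e^{\otimes(n-m)}$ gives a $GL(F)$-equivariant isomorphism
$$\mathbb U\cong\bigl(H\otimes(F\oplus\C e)^{\otimes n}\bigr)_{\SS_n}=\bigoplus_{|\alpha|=n}\HH^i_\alpha(L)\otimes S_\alpha(F\oplus\C e),$$
where the equality is Schur--Weyl duality. On the right, $f\in\mathfrak n$ acts by replacing one factor $e$ with $f$, in all possible ways. On $\mathbb U_{m-1}$ there are $n-m+1$ such terms. They are all equal in the coinvariants, because $h$ is invariant under $\SS'_{n-m+1}$. Thus for $m\leq n$, the action of $f\in\mathfrak n$ on $\mathbb U_{m-1}$ is the map (\ref{mult}) multiplied by $n-m+1\neq0$. On $\mathbb U_n$ both actions are zero.

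Rescaling the differentials of a complex by non-zero constants does not change its homology. Hence the $p$-th homology of the complex in Step 2 is the part of degree $j$ in $H_p(\mathfrak n,\mathbb U)$. By (\ref{kostant}), we conclude that
$$\Hom_{\SS_j}\bigl([\lambda],H_p(\mathcal K^i_\bullet)\bigr)\cong\bigoplus_{|\alpha|=n,\ \alpha\langle p\rangle=\lambda}\HH^i_\alpha(L).$$

We now apply Lemma \ref{weights}. In case (1), the $[\lambda]$-isotypic part of the second page is zero. In case (2), it is concentrated in a single value of $p$, independent of $i$, so all its higher differentials vanish. Comparing (\ref{serre}) and (\ref{abutment}) gives $c-q=j+p-i$, which is the asserted degree. \hfill$\Box$

\section{Difference varieties and the Fourier--Mukai transform}

In this section $a,b\geq0$ and $c=g-a-b\geq1$. Let $\mathcal P$ be a Poincar\'e bundle on $C\times\Pic^{a-b}(C)$, normalized at a point of $C$. The Fourier--Mukai transform in Theorem \ref{cm} is the perfect complex
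$$\cR:=R\,\mathrm{pr}_*\Bigl(\bigwedge^b\N\otimes\mathcal P^{(c)}\Bigr)$$
on $\Pic^{a-b}(C)$. Its derived fibre at $\xi$ computes $H^*\bigl(C_c,\bigwedge^b\N\otimes\xi^{(c)}\bigr)$. We denote by $\theta$ the class of the theta divisor, and by $\delta:C_a\times C_b\to\Pic^{a-b}(C)$ the difference map.

\begin{lem}\label{class}
In rational cohomology,
$$\pm\ch_c(\cR)=\binom{a+b}{b}\frac{\theta^c}{c!}=\delta_*[C_a\times C_b].$$
\end{lem}

\begin{proof}
Fix $\xi_0\in\Pic^{a-b}(C)$, and use it to identify $\Pic^{a-b}(C)$ with the dual of $J$. Let $v:C_c\to J$ be the Abel--Jacobi map. By the projection formula, $\cR$ is the Fourier--Mukai transform of
$$\G:=Rv_*\Bigl(\bigwedge^b\N\otimes\xi_0^{(c)}\Bigr).$$
As $c\leq g$, the map $v$ is birational onto $W_c$, and generically $\N$ is a vector bundle of rank $g-c=a+b$. By Poincar\'e's formula,
$$\ch_{g-c}(\G)=\binom{a+b}{b}[W_c]=\binom{a+b}{b}\frac{\theta^{g-c}}{(g-c)!}.$$
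By Grothendieck--Riemann--Roch, $\ch(\cR)$ is the cohomological Fourier transform of $\ch(\G)$. This transform maps $H^{2g-2s}$ to $H^{2s}$ for each $s$, and takes $\theta^{g-c}/(g-c)!$ to $\pm\theta^c/c!$, see \cite{Be}. This gives the first equality.

Inversion acts trivially on even cohomology, so $\delta_*[C_a\times C_b]$ is also the push-forward of $[C_a\times C_b]$ under the sum map. The latter factors through $C_a\times C_b\to C_{a+b}$, which has degree $\binom{a+b}{b}$. The second equality follows from Poincar\'e's formula for $W_{a+b}$.
\end{proof}

\vskip 3pt

\noindent\emph{Proof of Theorem \ref{diff}.} Suppose $\xi\notin C_a-C_b$, that is, $H^0(C,\xi(D))=0$ for all $D\in C_b$. We apply Theorem \ref{bott} with $\lambda=(b)$. Here $h^0(C,L)=g-1-a+b$, so that $n=2b-1$ and
$$n-|\lambda|=b-1=\lambda_1-1.$$
We are in case (1), and all the cohomology vanishes.

The support of $\cR$ is therefore a closed subset of the irreducible variety $C_a-C_b$, which has codimension at least $c$. By Lemma \ref{class}, $\ch_c(\cR)\neq0$, so this support has codimension at most $c$. It is thus equal to $C_a-C_b$. A perfect complex has non-zero derived fibre at every point of its support, which proves the converse. \hfill$\Box$

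\vskip 5pt

\noindent\emph{Proof of Theorem \ref{cm}.} We first show that for every $\xi$, the group $H^q\bigl(\bigwedge^b\N\otimes\xi^{(c)}\bigr)$ vanishes unless $0\leq q\leq c$. The upper bound holds because $\bigwedge^b\N$ lies in non-positive degrees. For the lower bound, we use that this group is dual to $H^{c-q}\bigl(\bigwedge^b\E\otimes N_L\bigr)$. The complex $\bigwedge^b\E$ lies in degrees $0,\ldots,b$. Its cohomology sheaves in positive degrees are supported on $C^1_c$, since $H^0(K_C)\otimes\OO\to K_C^{[c]}$ is surjective elsewhere. By the hypothesis on $C^1_c$, the hypercohomology vanishes above degree $c$.

It follows that $\cR$ is locally represented by a complex of free modules
$$0\longrightarrow R^0\longrightarrow R^1\longrightarrow\cdots\longrightarrow R^c\longrightarrow0.$$
By Theorem \ref{diff}, this complex is exact outside a subvariety of codimension $c$. By the acyclicity lemma \cite{PS}, a free complex of length $c$ on a smooth variety with this property is a resolution of its last cohomology sheaf. That sheaf has projective dimension at most $c$ and support of codimension $c$, so it is Cohen--Macaulay. Its cycle is a positive multiple of $[C_a-C_b]$, with class $(-1)^c\ch_c(\cR)$. By Lemma \ref{class}, it equals $\delta_*[C_a\times C_b]$. \hfill$\Box$

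\vskip 5pt

On a Brill--Noether general curve, $C^1_c$ is empty or has dimension $2c-g-1<c-b$. So Theorem \ref{cm} applies to all its difference varieties, as claimed in the Introduction.

Theorem \ref{diff} also translates the geometric side of the Secant Conjecture into a single cohomological condition, in every degree in which it is neither automatic nor impossible.

\begin{cor}
Let $p\geq 0$, and let $L$ be a non-special line bundle of degree $d$ on any smooth curve, with $g+2p+1\leq d\leq2g+p-1$. Set $c:=d-g-2p$. Then $L$ is $p$-very ample if and only if
$$H^*\Bigl(C_c,\bigwedge^{p+1}\N\otimes(K_C\otimes L^\vee)^{(c)}\Bigr)=0.$$
\end{cor}

\begin{proof}
By Riemann--Roch, $L$ fails to be $p$-very ample exactly when $K_C\otimes L^\vee\in C_{2g+p-1-d}-C_{p+1}$. Now apply Theorem \ref{diff}.
\end{proof}

\section{Syzygies of non-special and paracanonical curves}

In this section $c<\gon(C)$. Thus $\N=N$ is a vector bundle of rank $g-c$, with determinant $\omega_{C_c}$. Its Schur functors have no cohomology in negative degrees, and Theorem \ref{bott} turns this into a vanishing theorem for syzygies of every shape.

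\begin{prop}\label{vanishing}
Let $\alpha$ be a partition of $n$, let $p\geq0$, and set $j:=n-\alpha_{p+1}+p$. Let $L$ be a non-special $(j-1)$-very ample line bundle with $h^0(C,L)=n+c$, where $1\leq c<\gon(C)$. Then
$$\HH^i_\alpha(L)=0\ \mbox{ for all } i<j+p-c.$$
\end{prop}

\begin{proof}
The partition $\lambda=\alpha\langle p\rangle$ has size $j$. By Theorem \ref{bott} and Lemma \ref{weights}, $\HH^i_\alpha(L)$ is the cohomology of a vector bundle in degree $i-j-p+c<0$.
\end{proof}

\begin{remark}
Take $g=2i+1$, $\deg L=2g$, $n=c=i+1$, $\alpha=(i,1)$ and $p=1$. We find that $K_{i,1}(C,L)=0$ whenever $C$ has maximal gonality and $L$ is $i$-very ample. This recovers the vanishing in the divisorial case of the Secant Conjecture, proved in \cite[Theorem 1.4]{FK1} using $K3$ surfaces and divisor classes on $\mathcal M_{g,2g}$.
\end{remark}

For paracanonical bundles, the reflection $\alpha\langle0\rangle\leftrightarrow\alpha\langle1\rangle$ exchanges complementary exterior powers of $N$ when $\alpha$ has two parts. It can therefore be combined with Serre duality.

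\begin{thm}\label{duality}
Let $1\leq c<\gon(C)$, $n:=g-1-c$ and $1\leq j\leq\frac n2$. If $\eta\in\Pic^0(C)$ lies outside $C_{n+1-j}-C_{n+1-j}$, then for all $i$,
$$\HH^i_{(n-j,j)}(K_C\otimes\eta)\cong\HH^{\,g+1-2c-i}_{(n-j,j)}(K_C\otimes\eta^\vee)^\vee.$$
\end{thm}

\begin{proof}
The hypothesis is symmetric in $\eta$ and $\eta^\vee$. For $\alpha=(n-j,j)$ we have $\alpha\langle0\rangle=(j)$ and $\alpha\langle1\rangle=(n+1-j)$. Theorem \ref{bott} gives
\begin{align*}
H^q\Bigl(\bigwedge^{n+1-j}N\otimes(\eta^\vee)^{(c)}\Bigr)&\cong\HH_\alpha^{\,q+n+2-j-c}(K_C\otimes\eta),\\
H^{c-q}\Bigl(\bigwedge^{j}N\otimes\eta^{(c)}\Bigr)&\cong\HH_\alpha^{\,j-q}(K_C\otimes\eta^\vee).
\end{align*}
The bundle $N$ has rank $n+1$ and determinant $\omega_{C_c}$, so the two groups on the left are Serre dual. The two degrees on the right add up to $n+2-c=g+1-2c$.
\end{proof}

For $g=2c$ and $j=1$, the resulting equality of dimensions is due to Truong \cite[Proposition 2.2]{Tr}.

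\vskip 5pt

\noindent\emph{Proof of Theorem \ref{pg}.} Here $c=k$ and $n=k-1$. For (1), set $\alpha:=(k-1-j,j)$. By Theorem \ref{bott},
$$H^q\Bigl(\bigwedge^jN\otimes\eta^{(k)}\Bigr)\cong\HH_\alpha^{\,q+j-k}(K_C\otimes\eta^\vee).$$
By Theorem \ref{duality}, $\HH^i_\alpha(K_C\otimes\eta^\vee)$ is dual to $\HH^{1-i}_\alpha(K_C\otimes\eta)$, so it vanishes unless $i\in\{0,1\}$. The same duality shows that the Euler characteristic of $\bigwedge^jN\otimes\eta^{(k)}$ changes sign when $\eta$ is replaced by $\eta^\vee$. Being independent of $\eta$, it is zero. The statement for $j=1$ follows from (\ref{koszul}).

\vskip 3pt

The equivalence in (2) is Theorem \ref{diff} with $a=b=j$. It remains to see that on a general curve, no point of order $\ell$ lies in $C_j-C_j$. Suppose that $\eta=\OO_C(D-E)$ is such a point. Then there is a non-constant function $f$ with divisor $\ell(D-E)$. The form $df/f$ has at most $2j$ poles, all simple. Hence $f$ has at most $2g-2+2j$ branch points in $\C^*$. Only finitely many covers of bounded degree have given branch points, and we may rescale $f$. Such curves therefore depend on at most $2g-3+2j$ moduli, which is less than $3g-3$ since $g=4j$. \hfill$\Box$

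\end{document}
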